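\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\comaj}{\mathrm{comaj}}
\newcommand{\chr}{\mathrm{chr}}
\newcommand{\cochr}{\mathrm{cochr}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\coarea}{\mathrm{coarea}}
\newcommand{\sarea}{\mathrm{semiarea}}
\newcommand{\cosarea}{\mathrm{cosemiarea}}

\title[Trajectories in $k$-factorizations]{Trajectories in $k$-factorizations of the full cycle and major indices of $k$-forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
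Irving and Rattan found a bijection from minimal factorizations of $(0\,1\,\cdots\,kn)$ into $(k+1)$-cycles to rooted labelled forests with $k$ edge colours, under which four area statistics become major indices and the widths of the factors become hook lengths. We give a short, self-contained proof of their theorem. A count shows that, as the factors are applied in turn, every point other than $kn$ moves upward exactly once. The forest, its statistics and the inverse map are all read from this fact. The argument treats every $k$ at once and uses no planar embeddings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note gives a simpler proof of the main theorem of Irving and Rattan~\cite{IR21}, which relates factorizations of a full cycle to edge-coloured forests. We first recall the objects involved, then state the theorem and compare our argument with earlier work. The proof occupies Section~\ref{sec:construction} and quotes no outside results.

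Fix $n,k\geq 1$ and put $N=kn$. For integers $a\leq b$ we write $[a,b]=\{a,\ldots,b\}$ and $[a,b)=\{a,\ldots,b-1\}$. The notation $J=J_1\oplus\cdots\oplus J_m$ means that the interval $J$ is partitioned into the intervals $J_1,\ldots,J_m$, listed from left to right. In a product of permutations the leftmost factor acts first, and every cycle is written starting from its smallest entry.

\subsection{Major Indices of $k$-Forests}

A \emph{$k$-forest} is a forest of rooted trees in which each edge $e$ carries a colour $\kappa(e)\in[0,k-1]$; see Yan~\cite{Yan97}. We denote by $\R_n^k$ the set of $k$-forests with vertex set $[1,n]$. An edge is written $(i,j)$, with $i$ the parent and $j$ the child. The \emph{hook length} $h(j)$ counts $j$ together with its descendants.

With all sums taken over the edges $(i,j)$ of $F\in\R_n^k$, set
\begin{align*}
\maj(F)&=\sum_{j<i}h(j), & \chr_k(F)&=\sum \kappa(i,j)\,h(j),\\
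\comaj(F)&=\sum_{j>i}h(j), & \cochr_k(F)&=\sum \bigl(k-1-\kappa(i,j)\bigr)\,h(j).
\end{align*}
The \emph{major index} $\maj$ of a forest is due to Bj\"orner and Wachs~\cite{BW89}. The coloured indices of~\cite{IR21} are
\[
\maj_k(F)=\maj(F)+\chr_k(F),\qquad \comaj_k(F)=\comaj(F)+\cochr_k(F).
\]

\subsection{Areas of $k$-Factorizations}

A \emph{$k$-factorization} is a sequence $f=(\tau_1,\ldots,\tau_n)$ of $(k+1)$-cycles on $[0,N]$ with product $\tau_1\cdots\tau_n=(0\,1\,\cdots\,N)$. We denote the set of these by $\F_n^k$, and always write
\[
\tau_i=(a_i^0\ a_i^1\ \cdots\ a_i^k).
\]
Four statistics are attached to $f$ in~\cite{IR21}:
\begin{align*}
\area_k(f)&=\binom N2-n\binom k2-k\sum_{i=1}^n a_i^0,\\
\coarea_k(f)&=k\sum_{i=1}^n(a_i^k-1)-\binom N2-n\binom k2,\\
\sarea_k(f)&=\binom N2-\sum_{i=1}^n\sum_{s=0}^{k-1}a_i^s,\\
\cosarea_k(f)&=\sum_{i=1}^n\sum_{s=1}^{k}(a_i^s-1)-\binom N2.
\end{align*}

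\subsection{Main Result}

We prove the following, which is \cite[Theorem~1.2]{IR21}.

\begin{theorem}[Irving and Rattan]\label{thm:main}
For all $n,k\geq1$ there is an explicit bijection $\phi:\F_n^k\to\R_n^k$ with the following properties. If $F=\phi(f)$, then
\begin{align*}
\area_k(f)&=k\cdot\maj_k(F), & \coarea_k(f)&=k\cdot\comaj_k(F),\\
\sarea_k(f)&=k\cdot\maj(F), & \cosarea_k(f)&=k\cdot\comaj(F),
\end{align*}
and $a_i^k-a_i^0=k\cdot h(i)$ for every vertex $i$ of $F$.
\end{theorem}

The only proof we know of is the original one. For $k=1$ it rests on a correspondence between factorizations and planar arch diagrams, taken from~\cite{IR19}, followed by planar duality. For general $k$ each factor is split into transpositions, the forests that arise are characterized, and their edges are collapsed one at a time while weighted statistics are tracked. This yields two of the four area identities. The other two require a second splitting and a comparison of the two resulting maps.

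We replace these steps by a count of upward moves (Lemma~\ref{lem:rise}). It gives the forest directly, together with a partition of intervals from which all five identities and the inverse map follow. We need neither the value of $|\F_n^k|$ nor any prior knowledge of the structure of minimal factorizations.

The bijection itself is not new: it is the map of~\cite{IR21} under another description (Remark~\ref{rem:same}). For $k=1$ it belongs to a line of work that begins with the enumeration by D\'enes~\cite{Den59} and the bijection of Moszkowski~\cite{Mos89}, and it is a version of the dual tree of Goulden and Yong~\cite{GY02}. Our equations~\eqref{eq:leftright}, and the idea of summing them, extend \cite[Lemma~2.2]{IR21} and its use there from $k=1$ to all $k$.

Following a point through a product of transpositions is also an old idea, going back at least to Eden and Sch\"utzenberger~\cite{ES62}. Apostolakis and Ojakian~\cite{AO17,Apo18} use these trajectories to describe the Goulden--Yong dual without topology, and F\'eray and Kortchemski~\cite{FK18} study them for random factorizations. What we add is the counting argument, which we have not found in the literature, and the deduction of the whole theorem from it.

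\section{The construction for all $k$}\label{sec:construction}

\subsection{Trajectories}

Let $f\in\F_n^k$. Put one \emph{token} at each position in $[0,N]$, and name each token after its starting position. At time $i=1,\ldots,n$, move the tokens by applying $\tau_i$ to their positions. Token $N$ finishes at $0$, and every other token $x$ finishes at $x+1$. We call a move a \emph{rise} if it increases the position and a \emph{fall} if it decreases it.

\begin{lemma}\label{lem:rise}
Token $N$ never rises, and every other token rises exactly once. Moreover, $a_i^0<a_i^1<\cdots<a_i^k$ for all $i$.
\end{lemma}

\begin{proof}
Each of the $N$ tokens $x<N$ finishes above its starting position, so it rises at least once. At time $i$ there are $k+1$ moves, and the move $a_i^k\to a_i^0$ is a fall because $a_i^0$ is the smallest entry of $\tau_i$. Hence there are at most $kn=N$ rises in all. Both bounds must therefore be exact: each token $x<N$ rises once, token $N$ does not rise, and all the moves $a_i^{s-1}\to a_i^s$ with $s\in[1,k]$ are rises.
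\end{proof}

\subsection{Defining the Bijection}

For $i\in[1,n]$ and $s\in[1,k]$, let $x_i^s$ be the token that rises from $a_i^{s-1}$ to $a_i^s$ at time $i$. By Lemma~\ref{lem:rise}, the $x_i^s$ are the numbers $0,\ldots,N-1$, each occurring once. Exactly one token falls at each time $j$, and we define $F=\phi(f)$ on the vertex set $[1,n]$ by this rule:
\begin{quote}
\emph{If the token that falls at time $j$ is $N$, then $j$ is a root. If it is $x_i^s$, then $j$ is a child of $i$, and the edge $(i,j)$ has colour $k-s$.}
\end{quote}
Write $C_i^s$ for the set of children joined to $i$ by an edge of colour $k-s$. These are the times at which $x_i^s$ falls, so $i\notin C_i^s$. Call $I_j=[a_j^0,a_j^k)$ the \emph{span} of $j$. The fall at time $j$ crosses this span from right to left.

Let $r_1<\cdots<r_m$ be the roots. Token $N$ travels from $N$ to $0$ by falling at these times, which says that
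\begin{equation}\label{eq:roots}
[0,N)=I_{r_m}\oplus\cdots\oplus I_{r_1}.
\end{equation}
Next let $C_i^s=\{j_1,\ldots,j_q\}$, where $j_1<\cdots<j_p<i<j_{p+1}<\cdots<j_q$ and $0\leq p\leq q$. The first $p$ falls of token $x_i^s$ take it from $x_i^s$ to $a_i^{s-1}$. It then rises to $a_i^s$, and its remaining falls take it to $x_i^s+1$. This says that
\begin{equation}\label{eq:gap}
[a_i^{s-1},a_i^s)=I_{j_p}\oplus\cdots\oplus I_{j_1}\oplus\{x_i^s\}\oplus I_{j_q}\oplus\cdots\oplus I_{j_{p+1}}.
\end{equation}

\begin{lemma}\label{lem:hook}
The graph $F=\phi(f)$ is a $k$-forest, and for every vertex $i$ we have
\begin{equation}\label{eq:hook}
a_i^k-a_i^0=k\cdot h(i).
\end{equation}
\end{lemma}

\begin{proof}
Taking~\eqref{eq:gap} for $s=1,\ldots,k$ partitions $I_i$ into $k$ singletons and the spans of the children of $i$. Thus $|I_i|=k+\sum_j|I_j|$, where $j$ runs over these children. In particular, spans grow strictly in passing from child to parent. The parent relation therefore has no cycles, and $F\in\R_n^k$. Since $k\cdot h(i)$ satisfies the same recursion as $|I_i|$, induction from the leaves gives~\eqref{eq:hook}.
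\end{proof}

\begin{example}\label{ex:main}
Take $k=2$, $n=5$ and
\[
f=(3\ 4\ 5)(2\ 3\ 6)(2\ 9\ 10)(0\ 1\ 2)(7\ 8\ 9).
\]
Only tokens $10$, $6$ and $5$ ever fall. With times shown above the arrows, their trajectories are
\[
10\xrightarrow{3}2\xrightarrow{4}0,\qquad
6\xrightarrow{2}2\xrightarrow{3}9\xrightarrow{5}7,\qquad
5\xrightarrow{1}3\xrightarrow{2}6.
\]
So the roots of $F$ are $3$ and $4$. Since $6=x_3^1$, there are edges $(3,2)$ and $(3,5)$ of colour $1$. Since $5=x_2^2$, there is an edge $(2,1)$ of colour $0$. For $i=3$ and $s=1$, equation~\eqref{eq:gap} reads $[2,9)=I_2\oplus\{6\}\oplus I_5$, with $I_2=[2,6)$ and $I_5=[7,9)$. The area, coarea, semiarea and cosemiarea of $f$ are $12,4,6,2$, while $\maj_2$, $\comaj_2$, $\maj$ and $\comaj$ take the values $6,2,3,1$ on $F$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main} (Statistics)}

The hook length identity is~\eqref{eq:hook}. Using it to count the points on either side of $x_i^s$ in~\eqref{eq:gap}, we get
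\begin{equation}\label{eq:leftright}
x_i^s-a_i^{s-1}=k\sum_{j\in C_i^s,\ j<i}h(j),
\qquad
a_i^s-1-x_i^s=k\sum_{j\in C_i^s,\ j>i}h(j).
\end{equation}
Sum each equation over all $i\in[1,n]$ and $s\in[1,k]$. The $x_i^s$ add up to $\binom N2$, so the results are
\[
\sarea_k(f)=k\cdot\maj(F),\qquad \cosarea_k(f)=k\cdot\comaj(F).
\]

Adding the two equations~\eqref{eq:leftright} gives $a_i^s-a_i^{s-1}-1=k\sum_{j\in C_i^s}h(j)$. The edges from $i$ to $C_i^s$ have colour $k-s$, so
\begin{align*}
k\cdot\chr_k(F)&=\sum_{i=1}^n\sum_{s=1}^k(k-s)(a_i^s-a_i^{s-1}-1)\\
&=\sum_{i=1}^n\Biggl(\sum_{s=0}^{k-1}a_i^s-ka_i^0-\binom k2\Biggr)=\area_k(f)-\sarea_k(f),\\
k\cdot\cochr_k(F)&=\sum_{i=1}^n\sum_{s=1}^k(s-1)(a_i^s-a_i^{s-1}-1)\\
&=\sum_{i=1}^n\Biggl(ka_i^k-\sum_{s=1}^{k}a_i^s-\binom k2\Biggr)=\coarea_k(f)-\cosarea_k(f).
\end{align*}
Hence $\area_k(f)=k\cdot\maj_k(F)$ and $\coarea_k(f)=k\cdot\comaj_k(F)$.\qed

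\subsection{Proof of Theorem~\ref{thm:main} (Bijectivity)}

Let $F\in\R_n^k$ be arbitrary. Its roots, the sets $C_i^s$ and its hook lengths are given, so we may regard \eqref{eq:roots}, \eqref{eq:gap} and~\eqref{eq:hook} as conditions on unknown integers $a_i^s$ and $x_i^s$.

These conditions have exactly one solution, found by working down from the roots. The hook lengths of the roots sum to $n$, so \eqref{eq:roots} and~\eqref{eq:hook} can be met in exactly one way by the spans of the roots. Once $I_i$ is known, \eqref{eq:gap} for $s=1,\ldots,k$ cuts it into pieces whose order and lengths are prescribed. These lengths total $k+k(h(i)-1)=|I_i|$, so the pieces fit exactly. This determines the $a_i^s$, the $x_i^s$ and the spans of the children of $i$.

Any $f$ with $\phi(f)=F$ provides a solution, so $\phi$ is injective.

For surjectivity, take the solution just constructed. It satisfies $0\leq a_i^0<\cdots<a_i^k\leq N$, so it defines $(k+1)$-cycles $\tau_i=(a_i^0\,\cdots\,a_i^k)$ on $[0,N]$. The cutting process ends with $[0,N)$ partitioned into the singletons $\{x_i^s\}$, so each token other than $N$ is $x_i^s$ for exactly one pair $(i,s)$. We may thus give every token a \emph{schedule}:
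\begin{itemize}
\item token $N$ is to move $a_r^k\to a_r^0$ at time $r$, for each root $r$;
\item token $x_i^s$ is to move $a_i^{s-1}\to a_i^s$ at time $i$, and $a_j^k\to a_j^0$ at time $j$ for each $j\in C_i^s$.
\end{itemize}
At all other times the token is to stay still. By \eqref{eq:roots} and~\eqref{eq:gap}, each scheduled move begins where the token's earlier scheduled moves have left it, and the schedules lead from $N$ to $0$ and from $x_i^s$ to $x_i^s+1$.

We claim that the tokens follow their schedules when $\tau_1,\ldots,\tau_n$ are applied. Suppose they have done so before time $t$. The moves scheduled for time $t$ are precisely the $k+1$ moves of $\tau_t$. The tokens assigned to them therefore occupy $a_t^0,\ldots,a_t^k$, and $\tau_t$ moves them as scheduled. No two tokens ever share a position, so all other tokens are at fixed points of $\tau_t$ and stay still. The claim follows by induction.

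Consequently $\tau_1\cdots\tau_n=(0\,1\,\cdots\,N)$, so $f=(\tau_1,\ldots,\tau_n)$ lies in $\F_n^k$. Applying the rule that defines $\phi$ to the schedules gives $\phi(f)=F$.\qed

\begin{remark}\label{rem:same}
By \eqref{eq:roots} and~\eqref{eq:gap}, the forest $\phi(f)$ is the Hasse diagram of the spans ordered by inclusion, and an edge $(i,j)$ has colour $k-s$ when $I_j\subset[a_i^{s-1},a_i^s)$. The construction in~\cite{IR21} forms the Hasse diagram of all the intervals $[a_i^0,a_i^s)$ with $s\in[1,k]$. It then merges those with the same $i$, giving colour $k-s$ to each surviving edge whose parent was $[a_i^0,a_i^s)$. The two maps therefore agree.
\end{remark}

\begin{remark}
The factors need not have equal lengths for $\phi$ to be a bijection. Let $\tau_i$ be a $(k_i+1)$-cycle, with $N=k_1+\cdots+k_n$, and allow $k_i$ colours on the edges from $i$ to its children. Such forests are equivalent to the multi-noded rooted trees that Du and Liu~\cite{DL10} use to count these factorizations. The proofs of Lemmas~\ref{lem:rise} and~\ref{lem:hook} and of bijectivity apply with $k_i$ in place of $k$ at vertex $i$, and with $k\cdot h(i)$ replaced by the sum of $k_j$ over $i$ and its descendants $j$.
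\end{remark}

\end{document}
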